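\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sN}{\mathsf N}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

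\title{Minimax estimation of discontinuous optimal transport maps:\\ Unions of manifolds in any ambient dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples are needed to learn the optimal transport map from a log-concave distribution $P$ to a distribution $Q$ that lives on a union of low-dimensional manifolds in $\R^d$. Such maps are typically discontinuous. Pooladian, Divol and Niles-Weed raised this problem and treated the case where the manifolds are points. We show that if $Q$ is any measure on $J$ patches of dimension $k$ and smoothness $s\le2$, then the entropic estimator has squared $L^2(P)$ risk at most $(J/n)^{\min\{1/2,\,s/(k+s)\}}$, up to a factor $\log^5 n$. For Gaussian and other well-conditioned sources, neither the exponent nor the constant depends on $d$. The rate is minimax optimal up to logarithms. It equals $\sqrt{J/n}$ for $J$ atoms, whatever their masses and positions, and $n^{-2/(k+2)}$ for $C^2$ manifolds of dimension $k\ge2$. When $P$ is known, the unregularized plug-in map attains these rates with no tuning.
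\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be probability measures on $\R^d$ with finite second moments, and suppose that $P$ has a density. Among all maps that push $P$ forward to $Q$, exactly one minimizes the mean squared displacement, and it is the gradient $T_0=\nabla\phi_0$ of a convex function \cite{Bre}. This \emph{optimal transport map} is a canonical way of turning a reference distribution, often a Gaussian, into a data distribution. The statistical problem is to recover it from independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$.

The minimax theory began with H\"utter and Rigollet \cite{HR}, and practical estimators were analyzed in \cite{MBNW,PNW}. These works require $T_0$ to be Lipschitz, and for Lipschitz maps in dimension $d\geq 5$ the optimal squared error is of order $n^{-2/d}$. Both features are at odds with applications. The dimension $d$ is usually far too large for this rate to be informative. Moreover, there is evidence that data such as images concentrate on several manifolds of small and unequal dimensions \cite{Brown}, and a map onto a disconnected set has to jump.

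With this motivation, Pooladian, Divol and Niles-Weed \cite{PDNW} considered a target with finitely many atoms. They proved that the entropic estimator of \cite{Seguy,PNW} then has squared error $O(n^{-1/2})$ and that this exponent is optimal. Their constant depends on the number of atoms and on the smallest mass, so the result does not pass to targets of positive dimension.

Recent stability theorems \cite{Mer,CPP,Ford} do cover general targets. For bounded, compactly supported source densities, \cite{Mer,Ford} bound the squared error by the square root of a $1$-Wasserstein distance or of a duality gap. For $d\geq3$ the first bound gives $n^{-1/(2d)}$. Inserting in the second the rates of \cite{HSM} for $k$-dimensional $C^2$ manifolds gives at best $n^{-\min\{1/4,1/k\}}$, with constants that depend on $d$. This leaves two questions. What is the optimal rate when $Q$ lives on a union of manifolds? And can the ambient dimension be removed from the sample complexity altogether?

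\subsubsection*{Main Contributions}
We answer both questions, up to logarithms, for well-conditioned log-concave sources. Suppose that $Q$ is carried by $J$ patches of dimension $k$ and smoothness $s\in(0,2]$, as defined in Section~\ref{sec:main}, and put
\[
\alpha=\min\Big\{\frac12,\ \frac{s}{k+s}\Big\}.
\]
\begin{enumerate}
\item The entropic estimator satisfies (Theorem~\ref{thm:main})
\begin{equation}\label{eq:intro}
\E\|\hat T_\eps-T_0\|_{L^2(P)}^2\le C_{k,s}\,\beta\,(J/n)^{\alpha}\log^5n .
\end{equation}
The number $\beta$ measures the conditioning of $P$. It is finite for every log-concave density and equals $1$ for the standard Gaussian in every dimension. We assume nothing about $T_0$, about the separation of the patches, or about how $Q$ spreads its mass over them.
\item If $P$ is known, the optimal transport map from $P$ to the empirical measure of the $Y_i$ also satisfies \eqref{eq:intro}, simultaneously for all $(J,k,s)$.
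\item The bound \eqref{eq:intro} is minimax optimal in $n$ and $J$, up to logarithms (Proposition~\ref{prop:lower}). For $C^2$ manifolds the exponent is optimal in every ambient dimension $d>k$.
\item The proof rests on two dimension-free estimates for semi-discrete entropic transport. The regularization bias is linear in $\eps$, with only a polylogarithmic dependence on the smallest mass (Theorem~\ref{thm:bias}). The sampling error is governed by a packing number of the support rather than by the number of atoms (Theorem~\ref{thm:var}).
\end{enumerate}
The table lists some cases of \eqref{eq:intro}, without logarithms.
\begin{center}
\begin{tabular}{ll}
\hline
Support of $Q$ & Squared $L^2(P)$ risk\\ \hline
$J$ points, or $J$ curves of unit length & $\sqrt{J/n}$\\
a finite union of compact $C^2$ surfaces & $n^{-1/2}$\\
a finite union of compact $C^2$ manifolds of dimension at most $k$, $k\ge2$ & $n^{-2/(k+2)}$\\
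a Lipschitz image of $[0,1]^k$, $k\ge1$ & $n^{-1/(k+1)}$\\ \hline
\end{tabular}
\end{center}

\subsubsection*{Notation}
The closed unit ball of $\R^d$ is $B(0;1)$. The letter $C$ denotes absolute constants, which may differ between occurrences. The symbols $\lesssim$ and $\asymp$ hide constants that depend on $k$ and $s$ only. We write $\rho(f)=\int f\dd\rho$, $a\wedge b=\min\{a,b\}$, and $\rho_n$ for the empirical measure of $n$ independent draws from $\rho$. A log-concave measure on $\R^d$ is always understood to have a density.

\section{Background on optimal transport}

\subsection{Optimal transport}
We write $T_0^{\mu\to\nu}$ for the optimal transport map from a density $\mu$ to a measure $\nu$. By Brenier's theorem it is, up to $\mu$-null sets, the only gradient of a convex function that pushes $\mu$ to $\nu$. Such a convex function is a \emph{Brenier potential}. When $\nu$ has finite support we always take it of the form
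\begin{equation}\label{eq:maxaffine}
\phi_0(x)=\max_{y\in\supp\nu}\{\ip xy-\psi_0(y)\},
\end{equation}
so that $T_0^{\mu\to\nu}$ is defined almost everywhere on $\R^d$. The regions where one affine piece attains the maximum are convex and are called \emph{cells}.

\subsection{Entropic optimal transport}
For $\eps>0$, the entropic plan is the coupling $\pi$ of $\mu$ and $\nu$ that minimizes $\int\frac12\|x-y\|^2\dd\pi+\eps\KL{\pi}{\mu\otimes\nu}$. We need it only for finitely supported $\nu$; see \cite[Section 2 and Appendix A]{PDNW} for the following facts. Its density with respect to $\mu\otimes\nu$ is
\[
\gamma(x,y)=e^{(\ip xy-\phi(x)-\psi(y))/\eps},
\]
where the \emph{entropic potentials} are determined, up to $(\phi+a,\psi-a)$, by
\begin{equation}\label{eq:schr}
\phi(x)=\eps\log\int e^{(\ip xy-\psi(y))/\eps}\dd\nu(y),\qquad
\psi(y)=\eps\log\int e^{(\ip xy-\phi(x))/\eps}\dd\mu(x).
\end{equation}
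They minimize $\mu(\phi)+\nu(\psi)$ among all pairs that satisfy the first equation. That equation defines $\phi$ on all of $\R^d$, and makes $\pi^x=\gamma(x,\cdot)\nu$ a probability measure for every $x$. The \emph{entropic map} is
\[
T_\eps^{\mu\to\nu}(x)=\nabla\phi(x)=\int y\dd\pi^x(y).
\]
The entropic estimator is $\hat T_\eps=T_\eps^{P_n\to Q_n}$. Sinkhorn's algorithm \cite{Cut} computes its potentials from the matrix $(\ip{X_i}{Y_j})_{i,j}$.

\subsection{Related work}
Empirical transport \emph{costs} are known to adapt to the simpler of the two marginals, with or without regularization \cite{HSM,GH}. For the entropic map at a fixed $\eps$, parametric rates appear in \cite{RS,PDNW,GM}, and Stromme \cite{Str} gave bounds in terms of covering numbers at scale $\eps$. To reach $T_0$ one must let $\eps\to0$ and control the bias. In the semi-discrete case this was done in \cite{ANS,Del,PDNW,SGK}, either for a fixed target or with constants that deteriorate polynomially as atoms are added. Linear stability of Brenier potentials in the $2$-Wasserstein distance was recently proved for uniform sources \cite{OAI} and then for log-concave sources \cite{Ruan,WW}. Theorem~\ref{thm:bias} is in the same spirit and, like \cite{OAI,Ruan}, is proved by differentiating the masses of cells. Other borrowed ideas are credited where they are used.

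\section{Statistical performance of the entropic estimator on unions of manifolds}\label{sec:main}

Our assumption on the source is the following.
\begin{itemize}
\item[\textbf{(A)}] $P$ is log-concave and its covariance matrix is at most the identity. The number $\beta\ge1$ is such that
\begin{equation}\label{eq:beta}
\int\dv\xi\dd P\le\beta\log(eM)
\end{equation}
for every $M\ge1$ and every smooth Lipschitz vector field $\xi$ with values in the convex hull of $M$ points of $B(0;1)$.
\end{itemize}

\begin{remark}
A log-concave density $p$ has bounded variation, so \eqref{eq:beta} always holds with $\beta=\max\{1,|Dp|(\R^d)\}$. For the uniform distribution on the unit cube this is $2d$. If $p=e^{-V}$ with $0\preceq\nabla^2V\preceq LI$, one may take $\beta=\max\{1,\sqrt L\}$ in every dimension. Indeed, $V(x-z)\le V(x)-\ip z{\nabla V(x)}+L\|z\|^2/2$ gives $\int e^{\ip z{\nabla V}}\dd P\le e^{L\|z\|^2/2}$. If $y_1,\dots,y_M$ are the points in question, it follows that
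\[
\int\dv\xi\dd P=\int\ip\xi{\nabla V}\dd P\le\int\max_{j}\ip{y_j}{\nabla V}\dd P\le\sqrt{2L\log M}\le\sqrt L\log(eM).
\]
\end{remark}

Let $k\ge0$ be an integer and $0<s\le2$. A \emph{$(k,s)$-patch} is the image of a map $g:[0,1]^k\to B(0;1)$ such that, for all $a,b$,
\[
\begin{cases}
\|g(b)-g(a)\|\le\|b-a\|^s&\text{if }s\le1,\\
\|Dg(a)\|_{\rm op}\le1\ \text{ and }\ \|g(b)-g(a)-Dg(a)(b-a)\|\le\|b-a\|^s&\text{if }s>1.
\end{cases}
\]
For $k=0$ a patch is a point. Our assumption on the target is
\begin{itemize}
\item[\textbf{(B)}] The support of $Q$ is contained in a union of $J$ $(k,s)$-patches.
\end{itemize}
The patches are unknown. They may intersect, and $g$ need not be injective, so their dimensions may differ. In particular, any finite union of compact $C^2$ submanifolds of $B(0;1)$ of dimension at most $k$ is covered by finitely many $(k,2)$-patches. The bounds on the covariance of $P$ and on the radius of $\supp Q$ are normalizations.

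Here is our main result. We write $T_0=T_0^{P\to Q}$.

\begin{theorem}\label{thm:main}
Assume \textbf{(A)} and \textbf{(B)}. Let $n\ge\max\{J,3\}$ and $\eps_n=(J/n)^\alpha\log n$. Then
\begin{equation}\label{eq:main}
\E\|T_{\eps_n}^{P_n\to Q_n}-T_0\|_{L^2(P)}^2\lesssim\beta\,(J/n)^\alpha\log^5n .
\end{equation}
The same bound holds for $T_\eps^{P\to Q_n}$, for every $0\le\eps\le\eps_n$. The implicit constant depends only on $k$ and $s$.
\end{theorem}

As in \cite{PDNW}, we split the error into a regularization bias and a sampling error. It suffices to bound both for discrete targets, provided that the smallest mass enters only through its logarithm. The reason is that $n$ draws from $Q$ are nearly indistinguishable from $n$ draws from $Q_{n^3}$. Appendix~\ref{app:main} carries out this reduction. We begin with the bias.

\begin{theorem}\label{thm:bias}
Let $\mu$ be any log-concave probability measure on $\R^d$. Let $\nu$ have finite support and smallest mass $q_{\min}$, and put $\ell=\log(e/q_{\min})$. For every $\eps>0$, there are an entropic potential $\phi_\eps$ and a Brenier potential $\phi_0$ from $\mu$ to $\nu$ such that
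\begin{equation}\label{eq:biaspot}
\sup_{x\in\R^d}|\phi_\eps(x)-\phi_0(x)|\le C\eps\ell^3 .
\end{equation}
If in addition $\supp\nu\subset B(0;1)$, then for every $P$ that satisfies \textbf{(A)},
\begin{equation}\label{eq:biasmap}
\|\nabla\phi_\eps-\nabla\phi_0\|_{L^2(P)}^2\le C\beta\eps\ell^4 .
\end{equation}
\end{theorem}

Entropic regularization amounts to adding independent Gumbel noise to the affine functions in \eqref{eq:maxaffine}. In Appendix~\ref{app:bias} we switch this noise off along a path of strongly log-concave laws and follow the dual potential. The mass of each cell is a log-concave function of the potential, while the masses always sum to one. These two facts give an $L^2$ bound on second derivatives in terms of first derivatives. An obstacle problem converts it into a uniform bound, at the price of one logarithm.

We turn to the sampling error. Let $\cX\subset\R^d$ be closed and convex with $0\in\cX$, let $\cY\subset B(0;1)$ be finite, and suppose that $|\ip xy|\le D$ on $\cX\times\cY$. Define $\sN(t)$ as the largest number of pairs $(x_i,y_i)\in\cX\times\cY$ such that
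\begin{equation}\label{eq:packing}
\ip{x_i-x_j}{y_i-y_j}>t\qquad\text{for all }i\ne j .
\end{equation}
This function is nonincreasing, is at most $|\cY|$, and equals $1$ for $t\ge4D$.

\begin{theorem}\label{thm:var}
Let $\mu$ be a log-concave probability measure on $\cX$, and let $Q$ be a probability measure on $\cY$ that gives mass at least $1/M$ to each point. For $2\le n\le M$ and $0<\eps\le D$, put
\[
\Sigma=\sup_{\eps\le t\le4D}t\,\sN(t),\qquad\Lambda=\log(eMD/\eps).
\]
Then
\[
\E\|T_\eps^{\mu\to Q_n}-T_\eps^{\mu\to Q}\|_{L^2(\mu)}^2+\E\|T_\eps^{\mu_n\to Q_n}-T_\eps^{\mu\to Q_n}\|_{L^2(\mu)}^2\le C\Lambda^3\frac{\Sigma}{n\eps}.
\]
\end{theorem}

Under \textbf{(A)} and \textbf{(B)}, we will find a set $\cX$ that carries nearly all the mass of $P$ and for which $\sN(t)\lesssim J(D/t)^{k/s}$, with $D\asymp\log n$. Up to logarithms, the two theorems then bound the risk by $\beta\eps+(J/n)\eps^{-\max\{1,k/s\}}$, which explains the exponent $\alpha$.

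\subsection*{Proof sketch of Theorem~\ref{thm:var}}
Let $\cB$ be the duality gap between the empirical and the population potentials. As in the stability bound of \cite{PDNW}, the squared error of the map is essentially at most $\cB/\eps$, and $\cB$ is bounded by an empirical process evaluated at the difference $u$ of the potentials. Global strong convexity controls only the variance of $u$, which loses a power of $\eps$ when $k>s$.

We use strong convexity at every scale instead. For each $t$, the set $\cX$ splits into $\sN(t)$ convex cells on which the potential is affine up to an error of order $t$. On such a cell the strong convexity constant improves to order $1/t$. Hence $u$ can be approximated, with uniform error $O(t)$ and squared $L^2$ error $O(t\cB)$, from a class of log-cardinality $O(\Lambda\sN(t))$. Chaining over dyadic $t$ gives, up to logarithms,
\[
\cB\le\sum_t\Big(\sqrt{t\cB\,\sN(t)/n}+t\,\sN(t)/n\Big),
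\]
so that $\cB$ is of order $\Sigma/n$. When the source is also sampled, the gap must in addition be compared with its empirical version, which we do by sample compression. The details are in Appendices~\ref{app:convex}--\ref{app:two}.

\section{Rate optimality}

Let $P$ be the standard Gaussian measure on $\R^d$, and let
\[
\cR_n=\inf_{\hat T}\ \sup_{Q\text{ satisfying }\textbf{(B)}}\E\|\hat T-T_0^{P\to Q}\|_{L^2(P)}^2 .
\]
The estimator may use $P$ itself, so lower bounds on $\cR_n$ also apply to the two-sample problem.

\begin{proposition}\label{prop:lower}
Let $3\le J\le n$.
\begin{enumerate}
\item[(a)] If $d\ge J-1$, then $\cR_n\gtrsim\sqrt{J/n}$.
\item[(b)] If $s=2$ and $d\ge k+1$, then $\cR_n\gtrsim n^{-\alpha}$.
\item[(c)] If $d\ge2^kn$, then $\cR_n\gtrsim(J/n)^\alpha/\sqrt{\log n}$.
\end{enumerate}
\end{proposition}

Part (a) is a many-atom version of the two-atom bound in \cite{PDNW}. In (b) and (c), we hide many cells of mass about $1/n$ in a thin layer along a discontinuity. The sample misses a constant fraction of them, and on each of these the error is of order one.

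\begin{proof}
We use Assouad's method \cite[Chapter 2]{Tsy}. Suppose that $T_\omega$, $\omega\in\{0,1\}^N$, are gradients of convex functions, that each $Q_\omega=(T_\omega)_\sharp P$ satisfies \textbf{(B)}, and that $A_1,\dots,A_N$ are disjoint sets. Suppose also that whenever $\omega$ and $\omega'$ differ only in coordinate $l$, we have $\|T_\omega-T_{\omega'}\|\ge\Delta$ almost everywhere on $A_l$ and $\mathrm{TV}(Q_\omega^{\otimes n},Q_{\omega'}^{\otimes n})\le1/2$. For such a pair, the losses on $A_l$ of any map add up to at least $\Delta^2P(A_l)/2$, so the expected losses of any estimator add up to at least half of that. Averaging over $\omega$ gives
\begin{equation}\label{eq:assouad}
\cR_n\ge\frac{\Delta^2}8\sum_lP(A_l).
\end{equation}
Below, $\bar\Phi$ is the Gaussian tail function and the $e_l$ are coordinate vectors.

\emph{(a)} Let $N=J-1$, $p=1/(4N)$ and $\delta=\frac12\sqrt{N/n}$. Define $\tau_0>\tau_1>0$ by $\bar\Phi(\tau_0)=p$ and $\bar\Phi(\tau_1)=p(1+\delta)$. Let $T_\omega$ be the gradient of $\max\{0,\max_l(x_l-\tau_{\omega_l})\}$, so that $Q_\omega$ has $J$ atoms. The sets $A_l=\{\tau_1<x_l<\tau_0,\ x_i<\tau_1\text{ for all other }i\le N\}$ have mass at least $p\delta/2$, and we may take $\Delta=1$.

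Condition on the coordinates other than $x_l$, and let $z=\max\{0,\max_{i\ne l}(x_i-\tau_{\omega_i})\}$. The atom $e_l$ is selected with probability $\bar\Phi(\tau_{\omega_l}+z)$. This is at most $1/2$ and changes by at most $p\delta$ when $\omega_l$ is flipped. Also, $z=0$ with probability at least $1/2$. Thus the mass of $e_l$ is at least $p/2$ and changes by at most $p\delta$, while every other mass changes by a relative amount at most $2p\delta$. The $\chi^2$-divergence is therefore at most $2p\delta^2+4p^2\delta^2\le1/(4n)$, and Pinsker's inequality gives the condition on total variation. By \eqref{eq:assouad}, $\cR_n\ge\delta/64$. The same construction with $N=1$ shows that $\cR_n\gtrsim n^{-1/2}$ in every dimension. From now on we may assume that $k>s$.

\emph{The thin layer.} Write $x=(x_0,x')$ with $x_0\in\R$, ignoring unused coordinates. Given a convex function $\phi^\circ(x)=|x_0|+\chi(x')$ and affine functions $\lambda_l(x')$, put
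\[
\phi_\omega=\max\Big\{\phi^\circ,\max_{l:\,\omega_l=1}\lambda_l\Big\},\qquad A_l^+=\{\lambda_l>\phi^\circ\},\qquad A_l=A_l^+\setminus\bigcup_{i\ne l}A_i^+ .
\]
Up to null sets, flipping $\omega_l$ changes $\nabla\phi_\omega$ only on $A_l^+$, and it changes $\partial_{x_0}\phi_\omega$ by $1$ on $A_l$. The condition on total variation holds as soon as $P(A_l^+)\le1/(2n)$.

\emph{(b)} Take $x'\in\R^k$ and $\chi(x')=\max_{a\in[0,1]^k}\{\ip{x'}a-\|a\|^2/2\}$, which equals $\|x'\|^2/2$ on the cube. Split the cube into $N=m^k$ subcubes with centers $a_l$. Put $r=1/(2m)$ and $\lambda_l(x')=\ip{x'}{a_l}-\|a_l\|^2/2+r^2/2$. Then the sets $A_l^+=\{2|x_0|+\|x'-a_l\|^2<r^2\}$ are disjoint and have mass $\asymp m^{-k-2}$. The maps $T_\omega=\nabla\phi_\omega/\sqrt{k+1}$ take values in the three flat patches $(\{-1,0,1\}\times[0,1]^k)/\sqrt{k+1}$. We may take $m\asymp n^{1/(k+2)}$, and \eqref{eq:assouad} gives $\cR_n\gtrsim m^{-2}$.

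\emph{(c)} Let $m=\lceil(n/J)^{1/(k+s)}\rceil$, $N=(J-2)m^k<2^kn$ and $h=cm^{-s}$, with $c=c(k,s)\le1/3$. Then $h\le N/n$. Take $x'\in\R^N$, $\chi=0$ and $\lambda_l(x')=h(x_l-\tau)$, where $\bar\Phi(\tau)=1/(2N)$. The maps $T_\omega=\nabla\phi_\omega$ take the values $\pm e_0$ and $he_l$. Let $\eta$ be a smooth bump supported in $(-\frac12,\frac12)^k$ with $\eta(0)=1$. The $i$th derivative of $g(a)=h\sum_{l\le m^k}\eta(m(a-a_l))e_l$ has norm $\lesssim cm^{i-s}$ for $i=0,1,2$. For small $c$, this map therefore defines a $(k,s)$-patch through $m^k$ of the points $he_l$. Using $J-2$ such patches and two constant ones, we see that \textbf{(B)} holds.

We have $P(A_l^+)\le h\int(x_l-\tau)_+\dd P\le h\bar\Phi(\tau)\le1/(2n)$. On the other hand, $A_l$ contains the set where $x_l>\tau+(1+\tau)^{-1}$, $|x_0|<h/(1+\tau)$, and $x_i<\tau$ for $i\ne0,l$. This set has mass $\gtrsim h/(N(1+\tau))$. Since $\tau\le\sqrt{2\log N}$, \eqref{eq:assouad} gives $\cR_n\gtrsim h/\sqrt{\log n}$.
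\end{proof}

\section{Conclusion}
For a well-conditioned log-concave source, the number of samples needed to learn an optimal transport map is controlled by the support of the target alone, however the map jumps and however large the ambient space. The entropic estimator attains the optimal rate up to logarithms.

Several points remain open. We have not optimized the logarithms or the dependence on $\beta$. Log-concavity is used in an essential way in Theorem~\ref{thm:bias}, so we cover unbounded sources but not all the bounded densities allowed in \cite{PDNW}. For $s<2$ or growing $J$, our lower bounds need a large ambient dimension, and we do not claim that they hold for each fixed $d$. Finally, when $P$ is unknown our choice of $\eps$ depends on $(J,k,s)$, and a data-driven choice would be useful.

\appendix

\section{Reminders and auxiliary lemmas}

We use the following standard results.
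\begin{itemize}
\item \emph{Pr\'ekopa's theorem} \cite{Pre}. If $h(x,z)$ is log-concave, so is $x\mapsto\int h(x,z)\dd z$.
\item \emph{Tails} \cite[Lemma 5.7]{LV}. If $Z$ is a real log-concave random variable with $\E Z^2\le1$, then $\PP(|Z|>t)\le e^{1-t}$.
\item \emph{Pinsker's inequality.} We have $\|\rho-\rho'\|_1^2\le2\KL\rho{\rho'}$. For measures on $B(0;1)$, the squared distance between the means is thus at most $2\KL\rho{\rho'}$.
\item \emph{Bernstein's inequality} \cite[Chapter 2]{BLM}, with a union bound. If $\mathcal H$ is a finite class of functions bounded by $t$, there is a random variable $W\ge0$ with $\E W\le C\log(2|\mathcal H|)$ such that
\begin{equation}\label{eq:bern}
|(\rho_n-\rho)(h)|\le\|h\|_{L^2(\rho)}\sqrt{W/n}+tW/n\qquad\text{for all }h\in\mathcal H.
\end{equation}
\end{itemize}
Put $\Psi(a)=\eps(e^{a/\eps}-1)-a$. The elementary inequality $e^z-1-z\ge z^2/(2+|z|)$ gives
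\begin{equation}\label{eq:huber}
\Psi(a)\ge\frac{a^2}{2\eps+|a|}\ge\frac{(|a|\wedge t)^2}{3t}\qquad\text{for all }t\ge\eps .
\end{equation}

\begin{lemma}\label{lem:b}
Let $\rho$ be a probability measure on a finite set. For a function $v$, let $\rho_v$ be the probability measure proportional to $e^{v/\eps}\rho$, and let
\[
b_v=\eps\log\rho(e^{v/\eps})-\rho(v)=\eps\KL\rho{\rho_v}.
\]
\begin{enumerate}
\item[(i)] $b_v=\min_{a\in\R}\rho(\Psi(v-a))$, and the minimum is attained at $a=\eps\log\rho(e^{v/\eps})$.
\item[(ii)] If $a\in\R$ and $w$ is the truncation of $v-a$ to $[-t,t]$, then $b_w\le b_v$.
\item[(iii)] If $\|v-v'\|_\infty\le\frac12\max\{\tau,\sqrt{\eps\tau}\}$, then $b_v>4\tau$ implies $b_{v'}>2\tau$, which in turn implies $b_v>\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), differentiate in $a$. For (ii), write $v-a=w+w'$. Both terms are nondecreasing functions of $v$, so $\rho_w(w')\ge\rho(w')$ by Chebyshev's association inequality. By Jensen's inequality, $b_v-b_w=\eps\log\rho_w(e^{w'/\eps})-\rho(w')\ge0$.

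For (iii), let $\delta=\|v-v'\|_\infty$. The difference $b_{v'}-b_v=\eps\log\rho_v(e^{(v'-v)/\eps})-\rho(v'-v)$ is at most $2\delta$. By Hoeffding's lemma and Pinsker's inequality, it is also at most $\delta^2/(2\eps)+\delta\sqrt{2b_v/\eps}$. By symmetry, $|b_{v'}-b_v|\le2\delta$ and $|\sqrt{b_{v'}}-\sqrt{b_v}|\le\delta/\sqrt{2\eps}$. Hence either $|b_{v'}-b_v|\le\tau$ or $|\sqrt{b_{v'}}-\sqrt{b_v}|\le\sqrt{\tau/8}$, and each of these gives the claim.
\end{proof}

\section{Bound on the approximation error}\label{app:bias}

We prove Theorem~\ref{thm:bias}. Write $\nu=\sum_{j=1}^Mq_j\delta_{y_j}$ with distinct $y_j$. We may assume $M\ge2$, and we have $M\le1/q_{\min}$. Let $X\sim\mu$ and $U_j=\ip X{y_j}/\eps$.

\subsection*{A path of noise distributions}
Let $G_1,\dots,G_M$ be independent standard Gumbel variables, independent of $X$. Thus each $e^{-G_j}$ is a standard exponential variable. For $0<\theta<1/4$, put
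\[
\zeta_j=\frac{1-e^{-\theta G_j}}\theta=\int_0^{G_j}e^{-\theta r}\dd r,\qquad\lambda=1-4\theta .
\]
The noise $\lambda\zeta_j$ tends to $G_j$ as $\theta\to0$ and to $0$ as $\theta\to1/4$. With $\omega=1-\theta z$, the density of $\zeta_j$ is $\rho(z)=\omega^{1/\theta-1}\exp(-\omega^{1/\theta})$ on $\{\omega>0\}$. Considering the cases $\omega\ge1$ and $\omega\le1$, we see that
\begin{equation}\label{eq:strong}
(-\log\rho)''=(1-\theta)\,\omega^{1/\theta-2}+\theta(1-\theta)\,\omega^{-2}\ge\theta/2 .
\end{equation}

For $f\in\R^M$, say that $j$ \emph{wins at $f$} if it maximizes $U_j+f_j+\lambda\zeta_j$, and let
\[
F(f,\theta)=\E\max_j\{U_j+f_j+\lambda\zeta_j\}.
\]
Since $1/\theta-1>3$, the density $\rho$, extended by zero, is $C^3$ in $(\theta,z)$. Its derivatives decay rapidly in $z$, locally uniformly in $\theta$. A change of variables moves the dependence on $(f,\theta)$ onto the densities, so $F$ is $C^3$. It is convex in $f$, and $\partial_{f_j}F=\PP(j\text{ wins at }f)$.

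The Hessian $H=\nabla_f^2F$ satisfies $H\1=0$. If $\rho_\lambda$ and $R_\lambda$ are the density and distribution function of $\lambda\zeta_1$, then for $i\ne j$,
\[
H_{ij}=-\E\int\rho_\lambda(z-U_i-f_i)\,\rho_\lambda(z-U_j-f_j)\prod_{l\ne i,j}R_\lambda(z-U_l-f_l)\dd z<0,
\]
because all factors are positive for very negative $z$. The kernel of $H$ therefore consists of the constant vectors. On the hyperplane $\ip qf=0$, the function $F(\cdot,\theta)$ is coercive, so it has a unique minimizer $f(\theta)$. As $\nabla_fF$ is a probability vector, the first-order condition reads
\begin{equation}\label{eq:foc}
\nabla_fF(f(\theta),\theta)=q .
\end{equation}
By the implicit function theorem, $f(\theta)$ is $C^1$. Our goal is to show that
\begin{equation}\label{eq:goal}
\|\dot f(\theta)\|_\infty\le C\ell^3\theta^{-1/2}.
\end{equation}

Fix $\theta$ and evaluate everything at $f=f(\theta)$. Let $\E_j$ be the expectation given that $j$ wins. Let $\mathcal A$ be the closure of $C_c^\infty(\R)$ for the norm $(\int(a^2+a'^2)\rho)^{1/2}$. For $w\in\R^M$ and $a\in\mathcal A$, define
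\begin{align*}
d_j(w)&=-\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\log\PP(j\text{ wins at }f+tw),\\
\Theta_j(w,a)&=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\E\big[a(\zeta_j)\1\{j\text{ wins at }f+tw\}\big].
\end{align*}
The last expectation equals $\int\chi_j(z)\,a(z_j-tw_j/\lambda)\prod_i\rho(z_i-tw_i/\lambda)\dd z$, where $\chi_j(z)=\PP(j\text{ wins at }f\mid\zeta=z)$. Since $\rho$ has finite Fisher information, $a\mapsto a\rho$ is continuous from $\mathcal A$ to $W^{1,1}(\R)$. Thus $\Theta_j(w,\cdot)$ is a well-defined continuous linear form on $\mathcal A$.

\begin{lemma}\label{lem:second}
For all $w\in\R^M$ and $a\in\mathcal A$, the following hold.
\begin{enumerate}
\item[(i)] $d_j(w)\ge0$ and $\sum_jq_jd_j(w)=\sum_j(Hw)_j^2/q_j$.
\item[(ii)] $|\Theta_j(w,a)|\le|(Hw)_j|\,|\E_ja(\zeta_j)|+q_j\big(2\theta^{-1}d_j(w)\,\E_j[a'(\zeta_j)^2]\big)^{1/2}$.
\item[(iii)] If $w\ge0$ and $w_j=0$, then $|\Theta_j(w,a)|\le\|a\|_\infty|(Hw)_j|$.
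\end{enumerate}
\end{lemma}

\begin{proof}
The set of $(t,X,\zeta)$ for which $j$ wins at $f+tw$ is convex. By Pr\'ekopa's theorem, the functions $h(t,z)=\PP(j\text{ wins at }f+tw\mid\zeta_j=z)$ and $q_j(t)=\PP(j\text{ wins at }f+tw)$ are log-concave. Hence $d_j\ge0$. We have $q_j'(0)=(Hw)_j$ and $q_jd_j=q_j'(0)^2/q_j-q_j''(0)$. Since $\sum_jq_j(t)=1$, summing over $j$ proves (i).

For (ii), we may assume that $a\in C_c^\infty(\R)$. Fix $\delta>0$, let $c(z)=2a'(z)^2/\theta+\delta$, and put
\[
Z(t,r)=\int h(t,z)\,\rho(z)\,e^{ra(z)-r^2c(z)/2}\dd z .
\]
By \eqref{eq:strong}, the Hessian of $-\log\rho-ra+r^2c/2$ in $(z,r)$ is at least
\[
\begin{pmatrix}\theta/2&-a'\\-a'&c\end{pmatrix}-O(|r|)I,
\]
uniformly in $z$. The displayed matrix has bounded entries and determinant $\theta\delta/2$, so the Hessian is positive definite for small $|r|$. By Pr\'ekopa's theorem, the $C^2$ function $\log Z$ is concave near the origin. At the origin, $-\partial_t^2\log Z=d_j$ and $-\partial_r^2\log Z=\E_jc-\Var_j(a)\le\E_jc$. Therefore $(\partial_t\partial_r\log Z)^2\le d_j\,\E_jc$. Since
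\[
\Theta_j(w,a)=\partial_t\partial_rZ=(Hw)_j\,\E_ja+q_j\,\partial_t\partial_r\log Z,
\]
letting $\delta\to0$ proves (ii).

In (iii), the events $\{j\text{ wins at }f+tw\}$ decrease with $t$. The increment of the expectation that defines $\Theta_j$ is thus at most $\|a\|_\infty|q_j(t)-q_j(0)|$ in absolute value.
\end{proof}

The next lemma is a discrete partial balayage. The use of an obstacle problem to pass from $L^2$ to dimension-free endpoint bounds is borrowed from work on Riesz transforms \cite{OSS}.

\begin{lemma}\label{lem:sweep}
Fix $i$ and let $L=\lceil\log_2(1/q_i)\rceil$. There are nonnegative vectors $w^1,\dots,w^L$ such that $e_i-q=\sum_lHw^l$ and
\[
\|Hw^l\|_1\le2,\qquad\sum_j\frac{(Hw^l)_j^2}{q_j}\le3\cdot2^{l-1},\qquad\sum_{j:\,w_j^l>0}q_j\le2^{1-l}.
\]
\end{lemma}

\begin{proof}
We construct probability vectors $\sigma^l\le2^lq$, starting from $\sigma^L=e_i$. Given $\sigma^l$ with $l\ge1$, let $w^l$ minimize $\frac12\ip w{Hw}+\ip w{2^{l-1}q-\sigma^l}$ over $w\ge0$. A minimizer exists: subtracting $(\min_jw_j)\1$ from $w$ does not increase the objective, which is coercive on $\{\min_jw_j=0\}$. Put $\sigma^{l-1}=\sigma^l-Hw^l$. The optimality conditions say that $\sigma^{l-1}\le2^{l-1}q$, with equality where $w^l>0$. Where $w^l_j=0$, we have $(Hw^l)_j\le0$ and so $\sigma_j^{l-1}\ge0$. Hence $\sigma^{l-1}$ is a probability vector. This gives the first and third bounds, and also $\sigma^0=q$. The second bound follows from $(Hw^l)_j^2\le(\sigma_j^l)^2+(\sigma_j^{l-1})^2$.
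\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Differentiating at fixed $G_j$ gives $\partial_\theta(\lambda\zeta_j)=a(\zeta_j)$, where
\[
a(\zeta)=-\int_0^G(4+\lambda r)e^{-\theta r}\dd r,\qquad a'(\zeta)=-4-\lambda G,
\]
and $G$ is viewed as a function of $\zeta$. Thus $\partial_\theta F=\sum_j\E[a(\zeta_j)\1\{j\text{ wins}\}]$. Differentiating \eqref{eq:foc}, we obtain
\begin{equation}\label{eq:ode}
\ip{\dot f}{Hw}=-\sum_j\Theta_j(w,a)\qquad\text{for all }w\in\R^M .
\end{equation}
Let $\Gamma=\max\{1,G,e^{-G}\}$. Then $|a|\le C\Gamma^2$, $|a'|\le C\Gamma$, and $\PP(\Gamma>t)\le2e^{-t}$ for $t\ge1$. Let $a_1$ be the composition of $a$ with the projection onto the interval $\{\Gamma\le4\ell\}$, and let $a_2=a-a_1$. Both belong to $\mathcal A$. We have $|a_1|\le C\ell^2$, $|a_1'|\le C\ell$, and
\[
\E_j[a_2^2+a_2'^2]\le Cq_{\min}^{-1}\,\E[\Gamma^4\1\{\Gamma>4\ell\}]\le Cq_{\min}^2 .
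\]
Let $w=w^l$ be one of the vectors in Lemma~\ref{lem:sweep}, and let $S=\{j:w_j>0\}$. By Lemma~\ref{lem:second}(i), $\sum_jq_jd_j(w)\le3\cdot2^{l-1}\le3/q_{\min}$. By the Cauchy--Schwarz inequality, $\sum_{j\in S}q_j\sqrt{d_j(w)}\le\sqrt3$. For $a_1$ we use part (ii) of Lemma~\ref{lem:second} on $S$ and part (iii) off $S$. For $a_2$ we use part (ii) throughout. This gives
\begin{align*}
\sum_j|\Theta_j(w,a_1)|&\le C\ell^2\|Hw\|_1+C\ell\theta^{-1/2}\sum_{j\in S}q_j\sqrt{d_j(w)}\le C\ell^2\theta^{-1/2},\\
\sum_j|\Theta_j(w,a_2)|&\le Cq_{\min}\Big(\|Hw\|_1+\theta^{-1/2}\sqrt{3/q_{\min}}\Big)\le C\theta^{-1/2}.
\end{align*}
Since $\ip q{\dot f}=0$, we have $\dot f_i=\sum_{l\le L}\ip{\dot f}{Hw^l}$, with $L\le C\ell$. Now \eqref{eq:ode} gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
By \eqref{eq:goal}, $f(\theta)$ has limits $f(0)$ and $f(1/4)$, and $\|f(0)-f(1/4)\|_\infty\le C\ell^3$. Ties have probability zero at both endpoints, so the winner has law $q$ there too. At $\theta=1/4$, this says that $\phi_0(x)=\max_j\{\ip x{y_j}+\eps f_j(1/4)\}$ is a Brenier potential. At $\theta=0$, the probability that $j$ wins given $X$ is proportional to $e^{U_j+f_j(0)}$, by the Gumbel-max identity. It follows that
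\[
\phi_\eps(x)=\eps\log\sum_je^{\ip x{y_j}/\eps+f_j(0)},\qquad\psi_\eps(y_j)=\eps\log q_j-\eps f_j(0)
\]
solve \eqref{eq:schr}. Finally, $|\phi_\eps-\phi_0|\le\eps\log M+C\eps\ell^3$, which is \eqref{eq:biaspot}.

Let $h=C\eps\ell^3$ be the bound in \eqref{eq:biaspot}. Convolve $\phi_\eps$ and $\phi_0$ with the same mollifier to get smooth convex functions $\phi_+$ and $\phi_-$. Then $u=\phi_+-\phi_-$ satisfies $|u|\le h$. The vector field
\[
\xi=\frac{(h+u)\nabla\phi_++(h-u)\nabla\phi_-}{2h}
\]
is smooth and Lipschitz, with values in the convex hull of the $y_j$. Moreover,
\[
2h\dv\xi=\|\nabla u\|^2+(h+u)\Delta\phi_++(h-u)\Delta\phi_-\ge\|\nabla u\|^2 .
\]
By \eqref{eq:beta}, $\|\nabla u\|_{L^2(P)}^2\le2h\beta\ell$. Removing the mollifier by dominated convergence proves \eqref{eq:biasmap}.
\end{proof}

\section{Strong convexity of the semi-dual problem at every scale}\label{app:convex}

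In Appendices~\ref{app:convex}--\ref{app:two} we work in the setting of Theorem~\ref{thm:var}. Call a probability measure on $\cY$ \emph{admissible} if its nonzero masses are at least $1/M$. Both $Q$ and $Q_n$ are admissible, and $|\cY|\le M$. We normalize all entropic potentials by $\phi(0)=0$. By \eqref{eq:schr}, we then have $|\phi|\le D$ on $\cX$ and $|\psi|\le2D$ on $\cY$. Put $t_0=\eps\Lambda$, and note that $\Sigma\ge\eps\sN(\eps)\ge\eps$.

For $t\ge t_0$, we define two deterministic families of functions on $\cX$.
\begin{itemize}
\item $\cF_t$ consists of the maxima of at most $\sN(t)$ affine functions with distinct slopes in $\cY$ and intercepts in $\eps\mathbb Z\cap[-2D,2D]$.
\item $\cS_t$ consists of the functions with values in $(\eps/n)\mathbb Z\cap[-4D,4D]$ that are constant on each cell of some element of $\cF_t$. Ties between cells are broken by a fixed ordering of $\cY$.
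\end{itemize}
Counting gives
\begin{equation}\label{eq:count}
\log(2|\cF_t|)+\log(2|\cS_t|)\le C\Lambda\sN(t).
\end{equation}
We write $\phi^*(y)=\sup_{x\in\cX}\{\ip xy-\phi(x)\}$. The following lemma adapts Dudley's approximation of convex bodies by polytopes \cite{Dud}. Its second part plays the role of the covering-number bound on $\gamma$ in \cite{Str}.

\begin{lemma}\label{lem:sparse}
Let $\mu'$ be any probability measure on $\cX$ with finite second moment, let $\nu$ be admissible, and let $\phi,\psi,\gamma$ be their entropic potentials and density.
\begin{enumerate}
\item[(i)] For every $t\ge t_0$, there is $\bar\phi\in\cF_t$ with $|\phi-\bar\phi|\le2t$ on $\cX$ and $|\psi-\bar\phi^*|\le3t$ on $\supp\nu$.
\item[(ii)] $\iint\gamma^2\dd\mu'\dd\nu\le\int\max_{y\in\supp\nu}\gamma(x,y)\dd\mu'(x)\le e\,\sN(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda_y(x)=\ip xy-\psi(y)$, and let $y(x)$ maximize $\lambda_y(x)$ over $\supp\nu$. For any $t>0$, choose a maximal family of pairs $(x_i,y_i)$ with $y_i=y(x_i)$ that satisfies \eqref{eq:packing}. It has at most $\sN(t)$ members. For each $x\in\cX$, maximality gives an $i$ with $\ip{x-x_i}{y(x)-y_i}\le t$, and then
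\begin{equation}\label{eq:sparse}
\lambda_{y(x)}(x)-\lambda_{y_i}(x)=\ip{x-x_i}{y(x)-y_i}+\lambda_{y(x)}(x_i)-\lambda_{y_i}(x_i)\le t .
\end{equation}
With $t=\eps$ we get $\max_y\gamma(x,y)\le e\sum_i\gamma(x,y_i)$. This proves (ii), since $\gamma$ integrates to one in each variable.

For (i), admissibility and \eqref{eq:schr} give $\max_y\lambda_y-\eps\log M\le\phi\le\max_y\lambda_y$. Let $\bar\phi$ be $\max_i\lambda_{y_i}$, with the intercepts rounded toward zero. By \eqref{eq:sparse}, $|\phi-\bar\phi|\le t+\eps\log M+\eps\le2t$. Hence $|\phi^*-\bar\phi^*|\le2t$. On $\supp\nu$, the second equation in \eqref{eq:schr} gives $\psi\le\phi^*$, and the lower bound on $\phi$ gives $\phi^*\le\psi+\eps\log M$.
\end{proof}

The next proposition applies the variance inequality of Delalande and M\'erigot \cite{DM,Del} on each cell separately. Local versions of that inequality were used for a different purpose in \cite{LM}. What matters here is the factor $t$ on the right side.

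\begin{proposition}\label{prop:poincare}
Let $\nu$ be admissible and let $\pi$ be the entropic plan between $\mu$ and $\nu$. Let $u(x)$ and $v(y)$ be bounded by $4D$, with $\int e^{(v-u)/\eps}\dd\pi=1$, and put $\cB=\int(u-v)\dd\pi$. For every $t\ge t_0$, there is $f\in\cS_t$ such that
\[
\int\Big[(|u(x)-f(x)|\wedge t)^2+(|v(y)-f(x)|\wedge t)^2\Big]\dd\pi\le Ct\,(\cB+\eps/n).
\]
\end{proposition}

\begin{proof}
We have $\cB=\int\Psi(v-u)\dd\pi$. By \eqref{eq:huber}, $\int(|u-v|\wedge t)^2\dd\pi\le3t\cB$, so it suffices to treat the term that contains $v$. Let $b_v(x)$ be the quantity of Lemma~\ref{lem:b} for $\rho=\pi^x$. Part (i) of that lemma gives $\mu(b_v)\le\cB$.

Let $\phi$ be the potential of $\pi$, and take $\bar\phi$ from Lemma~\ref{lem:sparse}. Fix a cell $K$ of $\bar\phi$ with $\mu(K)>0$, and let $z$ be its slope. Let $(X,Y)$ have law $\pi$ conditioned on $X\in K$. The law $\mu_K$ of $X$ is log-concave. Let $a_K$ be a median of $v(Y)$, let $w$ be the truncation of $v-a_K$ to $[-t,t]$, and put
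\[
U_r(x)=\eps\log\pi^x(e^{rw/\eps}).
\]
Let $\tilde\mu$ be the probability measure proportional to $e^{-(\phi(x)-\ip xz)/t}\mu_K(\mathrm dx)$. The function $\phi-\ip\cdot z$ oscillates by at most $4t$ on $K$, so $e^{-4}\le\mathrm d\tilde\mu/\mathrm d\mu_K\le e^4$.

The function $\phi(x)+U_r(x)$ is a log-sum-exp of affine functions of $(x,r)$, hence convex. By Pr\'ekopa's theorem, $r\mapsto\log\tilde\mu(e^{-U_r/t})$ is concave. Comparing its value at $1$ with its tangent at $0$ gives $\log\tilde\mu(e^{-U_1/t})\le-t^{-1}\int\pi^x(w)\dd\tilde\mu(x)$. With $V=(U_1-\tilde\mu(U_1))/t$, this reads
\[
\log\tilde\mu(e^{-V})\le\tilde\mu(b_w)/t .
\]
Since $|V|\le2$ and $\tilde\mu(V)=0$, the left side is at least $\log(1+\tilde\mu(V^2)/4)\ge\tilde\mu(V^2)/8$. Hence $\Var(U_1(X))\le Ct\,\mu_K(b_w)$.

Next, $|w-U_1|\le2t$, so Lemma~\ref{lem:b}(i) and \eqref{eq:huber} give $\E(w(Y)-U_1(X))^2\le4t\,\mu_K(b_w)$. Zero is a median of $w(Y)$, and a median lies within one standard deviation of the mean. Using Lemma~\ref{lem:b}(ii), we conclude that
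\[
\E(|v(Y)-a_K|\wedge t)^2=\E\,w(Y)^2\le2\Var(w(Y))\le Ct\,\mu_K(b_v).
\]
Multiply by $\mu(K)$ and sum over the cells. On $K$, let $f$ be $a_K$ rounded toward zero to a multiple of $\eps/n$, and let $f=0$ on null cells. The rounding costs at most $C\eps^2/n^2\le Ct\eps/n$.
\end{proof}

We now turn these approximations into a bound on an empirical process. The lemma is stated so that it applies when either marginal is sampled. Let $\nu$ be admissible, let $\pi$ be the entropic plan between $\mu$ and $\nu$, and let $(X,Y)\sim\pi$. Let $(Z,Z')$ be either $(X,Y)$ or $(Y,X)$, with marginal laws $\eta$ and $\eta'$, and put $Ag(z)=\E[g(Z')\mid Z=z]$. Uniform norms are taken over $\cX$ or over $\supp\nu$.

\begin{lemma}\label{lem:chain}
For $t\ge t_0$, let $\cG_t$ be a deterministic family of at most $|\cF_t|$ bounded functions of $z'$. There is a random variable $\Xi\ge0$ with $\E\,\Xi\le C\Lambda^3\Sigma/n$ such that
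\[
|(\eta_n-\eta)(Ag)|\le\sqrt{B\,\Xi}+\Xi
\]
simultaneously for all $B\ge0$ and all $g$ with $\|g\|_\infty\le4D$ that satisfy, for every $t\ge t_0$,
\begin{equation}\label{eq:hyp}
\min_{h\in\cG_t}\|g-h\|_\infty\le3t,\qquad\min_{f\in\cS_t}\E\big(|g(Z')-f(X)|\wedge t\big)^2\le tB .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_l=2^lt_0$, and let $L\le C\Lambda$ be the first index with $t_L\ge4D$. Fix $t=t_l$ with $l<L$. For each $(h,f)\in\cG_t\times\cS_t$, choose a function $g_{h,f}$ that minimizes $\E(|g_{h,f}(Z')-f(X)|\wedge t)^2$ subject to $\|g_{h,f}-h\|_\infty\le3t$. If $Z'=X$, it is obtained by truncating $f$. If $Z'=Y$, it exists by compactness.

Given $g$, let $(h,f)$ attain the minima in \eqref{eq:hyp} and put $g_l=g_{h,f}$. Then $|g-g_l|\le6t$, so $|g-g_l|\le6(|g-g_l|\wedge t)$. Since $g$ competes in the problem that defines $g_{h,f}$, the triangle inequality gives
\begin{equation}\label{eq:approx}
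\|g-g_l\|_\infty\le6t_l,\qquad\|g-g_l\|_{L^2(\eta')}\le12\sqrt{t_lB}.
\end{equation}
As $\sN(t_L)=1$, the elements of $\cS_{t_L}$ are constants. We let $g_L$ be the one that attains the minimum in \eqref{eq:hyp}. Then $|g-g_L|\le8D\le2t_L$, and \eqref{eq:approx} holds for $l=L$ as well.

Write $g=(g-g_0)+\sum_{l<L}(g_l-g_{l+1})+g_L$. The constant $g_L$ does not contribute. By \eqref{eq:count}, the increment $g_l-g_{l+1}$ belongs to a deterministic class of functions bounded by $18t_l$, of log-cardinality at most $C\Lambda\sN(t_l)$. The operator $A$ contracts both the uniform norm and the $L^2$ norm. By \eqref{eq:bern},
\[
|(\eta_n-\eta)(A(g_l-g_{l+1}))|\le C\sqrt{B\,t_lW_l/n}+Ct_lW_l/n,
\]
where $W_l$ does not depend on $g$ and $t_l\E W_l\le C\Lambda\Sigma$.

Finally, let $r(z')=\int\gamma\dd\eta_n$, where $\gamma$ is the density of $\pi$. Then
\[
|(\eta_n-\eta)(A(g-g_0))|=\Big|\int(g-g_0)(r-1)\dd\eta'\Big|\le12\sqrt{t_0B}\,\|r-1\|_{L^2(\eta')},
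\]
and $t_0\E\|r-1\|_{L^2(\eta')}^2\le et_0\sN(\eps)/n\le e\Lambda\Sigma/n$ by Lemma~\ref{lem:sparse}(ii). By the Cauchy--Schwarz inequality, the lemma holds with $\Xi=C\big(L\sum_{l<L}t_lW_l/n+t_0\|r-1\|_{L^2(\eta')}^2\big)$.
\end{proof}

\section{Control of the fluctuations in the one-sample case}\label{app:one}

We bound the first term in Theorem~\ref{thm:var}. Let $\phi,\psi,\gamma,\pi$ be the entropic objects for $(\mu,Q)$, and let $\phi_1,\psi_1,\pi_1$ be those for $(\mu,Q_n)$. Put $u=\phi-\phi_1$ and $v=\psi_1-\psi$. The measure $\tilde\pi=e^{(v-u)/\eps}\pi_1=\gamma\cdot(\mu\otimes Q_n)$ has mass one, and
\[
\cB_1:=\int(u-v)\dd\pi_1=\eps\KL{\pi_1}{\tilde\pi}.
\]
Let $Au(y)=\int u(x)\gamma(x,y)\dd\mu(x)$. By \eqref{eq:schr} and Jensen's inequality,
\[
v(y)=\eps\log\int e^{u(x)/\eps}\gamma(x,y)\dd\mu(x)\ge Au(y).
\]
Since $\mu(u)=Q(Au)$, it follows that $\cB_1\le(Q-Q_n)(Au)$.

We apply Lemma~\ref{lem:chain} to the plan $\pi$, with $Z=Y$, $g=u$ and $\cG_t=\{\phi-\bar\phi:\bar\phi\in\cF_t\}$. The first condition in \eqref{eq:hyp} follows from Lemma~\ref{lem:sparse}(i) for $\phi_1$. The second holds with $B=C(\cB_1+\eps/n)$, by Proposition~\ref{prop:poincare} for the plan $\pi_1$. Here we use that $u-f$ depends on $x$ alone and that $\pi$ and $\pi_1$ have the same first marginal. We obtain $\cB_1\le C\sqrt{(\cB_1+\eps/n)\Xi}+\Xi$, and therefore
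\[
\E\cB_1\le C\Lambda^3\Sigma/n .
\]

Let $r(x)=\int\gamma(x,y)\dd Q_n(y)$, and let $\tilde T(x)=r(x)^{-1}\int y\,\gamma(x,y)\dd Q_n(y)$ be the conditional mean under $\tilde\pi$. By Pinsker's inequality and the chain rule for relative entropy,
\[
\|T_\eps^{\mu\to Q_n}-\tilde T\|_{L^2(\mu)}^2\le2\int\KL{\pi_1^x}{\tilde\pi^x}\dd\mu(x)\le2\cB_1/\eps .
\]
Moreover, $\tilde T-T_\eps^{\mu\to Q}=(1-r)\tilde T+\int y\,\gamma(\cdot,y)\dd(Q_n-Q)(y)$ and $\|\tilde T\|\le1$. Hence, by Lemma~\ref{lem:sparse}(ii),
\[
\E\|\tilde T-T_\eps^{\mu\to Q}\|_{L^2(\mu)}^2\le\frac4n\iint\gamma^2\dd\mu\dd Q\le\frac{4e\Sigma}{n\eps}.
\]
The last three displays give the required bound.\qed

\section{Control of the fluctuations in the two-sample case}\label{app:two}

We bound the second term in Theorem~\ref{thm:var}, working conditionally on $\nu=Q_n$. Let $\phi_2,\psi_2,\gamma_2,\pi_2$ be the entropic objects for $(\mu_n,\nu)$. This time put $u=\phi_2-\phi_1$ and $v=\psi_1-\psi_2$, and let $b_v(x)$ be the quantity of Lemma~\ref{lem:b} for $\rho=\pi_1^x$. With $Av(x)=\pi_1^x(v)$, equation \eqref{eq:schr} gives
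\[
u(x)=\eps\log\pi_1^x(e^{v/\eps})=Av(x)+b_v(x),\qquad b_v(x)=\eps\KL{\pi_1^x}{\pi_2^x}.
\]
In particular $\int e^{(v-u)/\eps}\dd\pi_1=1$, and $\cB_2:=\int(u-v)\dd\pi_1=\mu(b_v)$. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker2}
\|T_\eps^{\mu_n\to\nu}-T_\eps^{\mu\to\nu}\|_{L^2(\mu)}^2\le2\cB_2/\eps .
\end{equation}
The optimality of $(\phi_2,\psi_2)$ gives $\mu_n(u)\le\nu(v)=\mu(Av)$. We apply Lemma~\ref{lem:chain} to the plan $\pi_1$, with $Z=X$, $g=v$ and $\cG_t=\{\psi_1-\bar\phi^*:\bar\phi\in\cF_t\}$. Its hypotheses follow from Lemma~\ref{lem:sparse}(i) for $\psi_2$ and from Proposition~\ref{prop:poincare} for $\pi_1$. Thus
\begin{equation}\label{eq:insample}
\mu_n(b_v)\le(\mu-\mu_n)(Av)\le C\sqrt{(\cB_2+\eps/n)\Xi}+\Xi .
\end{equation}

It remains to compare $\mu(b_v)$ with $\mu_n(b_v)$. The argument combines sample compression \cite{LW} with sensitivity sampling \cite{LS}. As in \cite{SST}, it exploits the fact that a smooth nonnegative loss varies slowly where it is small.

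\begin{lemma}\label{lem:iso}
There is a random variable $\Xi'\ge0$ with $\E\,\Xi'\le C\Lambda^3\Sigma/n$ such that $\mu(b_v)\le16\mu_n(b_v)+\Xi'$.
\end{lemma}

\begin{proof}
Let $\tau$ range over the numbers $2^l\eps/n$, $l\ge0$, that are at most $2D$. There are at most $C\Lambda$ of them. For each $\tau$ we construct a function $\psi'$ with
\begin{equation}\label{eq:compress}
\max_{\supp\nu}|\psi'-\psi_2|\le\tfrac12\max\{\tau,\sqrt{\eps\tau}\}.
\end{equation}
It will be specified by a description from a deterministic list of length $H_\tau$. Each description names $m_\tau$ indices, and the function it specifies depends on the sample only through the corresponding $X_i$.

\emph{Case $\tau\ge6t_0$.} Take $\psi'=\bar\phi^*$ from Lemma~\ref{lem:sparse}(i) with $t=\tau/6$. Here $m_\tau=0$ and $\tau\log(1+H_\tau)\le C\Lambda\Sigma$.

\emph{Case $\tau<6t_0$.} Let $\delta=\frac18\sqrt{(\tau\wedge\eps)/\eps}$ and $m=m_\tau=\lceil9\Lambda\sN(\eps)/\delta^2\rceil$. Put $s_i=\max_{y\in\supp\nu}\gamma_2(X_i,y)\in[1,n]$ and $S=\frac1n\sum_is_i$. By Lemma~\ref{lem:sparse}(ii), $S\le e\sN(\eps)$. Draw indices $i_1,\dots,i_m$ independently, choosing $i$ with probability $s_i/(nS)$. For each $y\in\supp\nu$, the variables $S\gamma_2(X_{i_l},y)/s_{i_l}$ lie in $[0,S]$ and have mean one. By Chernoff's bound, their average leaves $[1-\delta,1+\delta]$ with probability at most $2e^{-m\delta^2/(3S)}\le2e^{-\Lambda}<1/n$. Some choice of indices therefore works for all $y$ at once. For this choice, the function
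\[
y\mapsto\eps\log\frac1m\sum_{l=1}^me^{(\ip{X_{i_l}}y-a_l)/\eps},\qquad a_l=\phi_2(X_{i_l})+\eps\log(s_{i_l}/S),
\]
is within $2\delta\eps$ of $\psi_2$. Let $\psi'$ be obtained by rounding each $a_l$ toward zero to a multiple of $\delta\eps$. It is within $3\delta\eps$ of $\psi_2$, so \eqref{eq:compress} holds. Its description consists of the indices and the rounded numbers. Since $|a_l|\le D+\eps\log n$ and $\delta\ge1/(8\sqrt n)$, we have $\log(1+H_\tau)\le Cm\Lambda$. Hence
\[
\tau\big(m_\tau+\log(1+H_\tau)\big)\le C\Lambda^2\Sigma\max\{1,\tau/\eps\}.
\]
Summing over both cases gives
\begin{equation}\label{eq:total}
\sum_\tau\tau\big(m_\tau+\log(1+H_\tau)\big)\le C\Lambda^3\Sigma .
\end{equation}

Now fix $\tau$ and any description in the list. Let $\psi'$ be the function it specifies, and let $E=\{x:b_{\psi_1-\psi'}(x)>2\tau\}$. Given the named sample points, $E$ is deterministic and the remaining points are independent with law $\mu$. Since $1-e^{-1}\ge1/2$,
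\[
\E\exp\Big(\tfrac12(n-m_\tau)\mu(E)-n\mu_n(E)\Big)\le1 .
\]
Let $W_\tau$ be the logarithm of one plus the sum of these exponentials over all descriptions. Then $\E W_\tau\le\log(1+H_\tau)$, and $n\mu(E)\le2n\mu_n(E)+m_\tau+2W_\tau$ for every description. For the one that satisfies \eqref{eq:compress}, Lemma~\ref{lem:b}(iii) gives $\{b_v>4\tau\}\subset E\subset\{b_v>\tau\}$. Hence
\[
\mu(b_v>4\tau)\le2\mu_n(b_v>\tau)+(m_\tau+2W_\tau)/n .
\]
Since $0\le b_v\le8D$, we have $b_v\le4\eps/n+\sum_\tau4\tau\1\{b_v>4\tau\}$. Also $\sum_\tau\tau\1\{b_v>\tau\}\le2b_v$. The lemma follows from \eqref{eq:total}, with $\Xi'=\frac4n\big(\eps+\sum_\tau\tau(m_\tau+2W_\tau)\big)$.
\end{proof}

Lemma~\ref{lem:iso} and \eqref{eq:insample} give $\cB_2\le C(\Xi+\Xi'+\eps/n)$. Taking expectations and using \eqref{eq:pinsker2} completes the proof of Theorem~\ref{thm:var}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

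Translating $P$ does not affect any of the risks, so we assume that $P$ is centered. Put $r_n=\beta(J/n)^\alpha\log^5n$ and $M=n^6$. All the maps below take values in $B(0;1)$. In Steps 1--3 we assume that $Q$ has finite support $\cY$ and that all its masses are at least $1/M$.

\paragraph{Step 1: the packing number.}
Assign each $y\in\cY$ to a patch that contains it, and write $y=g(a_y)$, where $g$ is the map of that patch. Form a list of vectors containing every $y\in\cY$ and, for all $y,y'$ assigned to the same patch,
\begin{itemize}
\item the vector $y'-y$, if $s\le1$;
\item the columns of $Dg(a_y)$ and the vector $y'-y-Dg(a_y)(a_{y'}-a_y)$, if $s>1$.
\end{itemize}
There are at most $(k+2)M^2$ distinct vectors in the list. Let $D=1+\log((k+2)M^4)\asymp\log n$ and
\[
\cX=\{x:\ |\ip xz|\le D\|z\|\text{ for every }z\text{ in the list}\}.
\]
This set is closed and convex and contains $0$. The tail bound for log-concave variables gives $P(\cX^c)\le M^{-2}$. We claim that
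\begin{equation}\label{eq:Nbound}
\sN(t)\lesssim J(D/t)^{k/s}\qquad\text{for }0<t\le4D .
\end{equation}
This is clear for $k=0$. Otherwise, put $r=(t/4D)^{1/s}\le1$, and consider pairs $(x_i,y_i)$ that satisfy \eqref{eq:packing}, with all $y_i=g(a_i)$ assigned to one patch. We must show that their number is $\lesssim r^{-k}$. Write $\Delta$ for the difference between two distinct indices. If $s\le1$, then $t<2D\|\Delta a\|^s$, so the $a_i$ are $r$-separated and we are done.

If $s>1$, we use Minty's change of variables \cite{Min}. Let $p_i=Dg(a_i)^\top x_i\in[-D,D]^k$, $\lambda=Dr^{s-2}\ge D$ and $b_i=p_i/\lambda+3a_i\in[-1,4]^k$. Expanding $g$ at both parameters and using $\|\Delta a\|^s\le r^s+r^{s-2}\|\Delta a\|^2$, we get
\[
t<\ip{\Delta x}{\Delta y}\le\ip{\Delta p}{\Delta a}+2D\|\Delta a\|^s\le\frac t2+\lambda\big(\ip{\Delta b}{\Delta a}-\|\Delta a\|^2\big)\le\frac t2+\frac\lambda4\|\Delta b\|^2 .
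\]
Thus $\|\Delta b\|^2>2t/\lambda=8r^2$, and the $b_i$ are $r$-separated. This proves \eqref{eq:Nbound}.

\paragraph{Step 2: the sampling error.}
Let $\mu=P(\,\cdot\mid\cX)$, which is log-concave. We apply Theorem~\ref{thm:var} with $\eps=\eps_n\le D$. We have $\Lambda\lesssim\log n$, and since $\max\{1,k/s\}=1/\alpha-1$, \eqref{eq:Nbound} gives
\[
\frac\Sigma{n\eps_n}\lesssim\frac Jn\Big(\frac D{\eps_n}\Big)^{1/\alpha-1}\lesssim(J/n)^\alpha .
\]
Passing from $L^2(\mu)$ to $L^2(P)$ adds at most $4M^{-2}$ to a squared distance between maps. Also, $n$-samples from $\mu$ and from $P$ can be coupled so that they agree with probability at least $1-nM^{-2}$. Therefore
\begin{equation}\label{eq:step2}
\E\|T_{\eps_n}^{P_n\to Q_n}-T_{\eps_n}^{\mu\to Q}\|_{L^2(P)}^2+\E\|T_{\eps_n}^{\mu\to Q_n}-T_{\eps_n}^{\mu\to Q}\|_{L^2(P)}^2\lesssim r_n .
\end{equation}

\paragraph{Step 3: the bias.}
Let $\nu$ be $Q$ or $Q_n$. Theorem~\ref{thm:bias} provides a version $\bar T$ of $T_0^{\mu\to\nu}$ with $\|T_{\eps_n}^{\mu\to\nu}-\bar T\|_{L^2(P)}^2\lesssim r_n$. We compare it with $T=T_0^{P\to\nu}$, by a bound of the type proved in \cite{BK}. Let $\bar\psi$ and $\psi$ be the corresponding dual potentials in \eqref{eq:maxaffine}, and let $v=\psi-\bar\psi$. Adding the two optimality inequalities shows that $v(\bar T)>v(T)$ almost everywhere on $\{T\ne\bar T\}$. Since $T_\sharp P=\nu=\bar T_\sharp\mu$, summing over the at most $M$ values $a$ of $v$ gives
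\[
P(T\ne\bar T)\le\sum_aP\big(v(T)\le a<v(\bar T)\big)=\sum_a(P-\mu)\big(v(\bar T)>a\big)\le M\cdot M^{-2}.
\]
Hence
\begin{equation}\label{eq:step3}
\|T_{\eps_n}^{\mu\to\nu}-T_0^{P\to\nu}\|_{L^2(P)}^2\lesssim r_n\qquad\text{for }\nu\in\{Q,Q_n\}.
\end{equation}
Together, \eqref{eq:step2} and \eqref{eq:step3} prove \eqref{eq:main} and the same bound for $T_0^{P\to Q_n}$. For $0<\eps\le\eps_n$, Theorem~\ref{thm:bias} with source $P$ gives $\|T_\eps^{P\to Q_n}-T_0^{P\to Q_n}\|_{L^2(P)}^2\lesssim r_n$. The theorem is thus proved for discrete targets whose masses are at least $n^{-6}$.

\paragraph{Step 4: general targets.}
Let $Q$ satisfy \textbf{(B)}, extend the sample to an infinite sequence $Y_1,Y_2,\dots$, and write $T^{(m)}=T_0^{P\to Q_m}$. Let $\hat T$ be any of the estimators in the theorem, and let $m\in\{n^3,n^6\}$. The measure $Q_m$ satisfies \textbf{(B)} and its masses are at least $n^{-6}$. Given $Q_m$, the points $Y_1,\dots,Y_n$ form a sample without replacement from $m$ points. Their conditional law is therefore within $n^2/m\le1/n$ of $Q_m^{\otimes n}$ in total variation. By Steps 1--3,
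\begin{equation}\label{eq:step4}
\E\|\hat T-T^{(m)}\|_{L^2(P)}^2\lesssim r_n\qquad\text{for }m\in\{n^3,n^6\}.
\end{equation}
In particular, $\E\|T^{(n^3)}-T^{(n^6)}\|_{L^2(P)}^2\lesssim r_n$. We use this with $n$ replaced by $n_l=n^{2^l}$, for which $n_l^6=n_{l+1}^3$.

Almost surely $Q_m\to Q$ weakly. Then $T^{(m)}\to T_0$ in $P$-probability, by the stability of optimal maps under weak convergence of the target \cite[Corollary 5.23]{Vil}. As the maps are bounded, $\E\|T^{(m)}-T_0\|_{L^2(P)}^2\to0$. Minkowski's inequality now gives
\[
\big(\E\|T^{(n^3)}-T_0\|_{L^2(P)}^2\big)^{1/2}\lesssim\sum_{l\ge0}\sqrt{r_{n_l}}=\sqrt{r_n}\sum_{l\ge0}\big(32^l\,n^{-\alpha(2^l-1)}\big)^{1/2}\lesssim\sqrt{r_n}.
\]
Combining this with \eqref{eq:step4} for $m=n^3$ completes the proof.\qed

\end{document}
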